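\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\title{Exact convergence rates of the Gaver--Stehfest algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $x>0$ and $n\ge1$, let $f_n(x)$ denote the Gaver--Stehfest approximation to $f(x)$, formed from $2n$ real samples of the Laplace transform of $f$. An empirical rule predicts $0.9n$ correct digits, while the available theory gives geometric convergence at an unspecified rate. An Abel transform turns the increments $f_n(x)-f_{n-1}(x)$ into coefficients of Faber type for a family of convex cycloid loops. We prove a direct and an inverse theorem for these coefficients, which together determine the geometric rate for every $f$. If $f$ is real and continues analytically to the Riemann surface of the logarithm, the error has an explicit two-saddle expansion of order $n^{-1/2}R_*^{-n}$, where $R_*=|W_1(-1/\e)|\approx8.0756$. Since $\log_{10}R_*\approx0.9072$, this proves the empirical rule for that class. We also determine the worst-case rate for bounded analytic functions on sectors. For completely monotone functions and for self-adjoint parabolic problems it is only about $0.4455$ digits per step.
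\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the error of the Gaver--Stehfest algorithm, which recovers a function $f$ from finitely many values of its Laplace transform $F(p)=\int_0^\infty\e^{-py}f(y)\,dy$. All samples are taken on the positive real axis. This feature has made the algorithm a standard tool in groundwater flow, reservoir engineering, and applied probability.

Fix $x>0$ and put $\ell=\log2$. Throughout, $f$ is measurable and its Laplace integral converges absolutely at some $p\in(0,\ell/x)$. Gaver \cite{Gaver} introduced the functionals
\begin{equation}\label{eq:gaver}
 G_k=\frac{\ell}{x}\,\frac{(2k)!}{k!\,(k-1)!}\sum_{j=0}^k(-1)^j\binom kj
 F\Bigl(\frac{(k+j)\ell}{x}\Bigr),\qquad k\ge1,
\end{equation}
and Stehfest \cite{Stehfest} accelerated them by extrapolation in $1/k$:
\begin{equation}\label{eq:stehfest}
 f_n(x)=\sum_{k=1}^n\frac{(-1)^{n-k}k^n}{k!\,(n-k)!}\,G_k
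 =\frac{\ell}{x}\sum_{j=1}^{2n}a_{n,j}F\Bigl(\frac{j\ell}{x}\Bigr).
\end{equation}

In practice $n$ is chosen by a rule that comes from the multiprecision experiments of Abate and Valk\'o \cite{AV}; see Abate and Whitt \cite{AW}. For ``good'' transforms, whose singularities lie on the negative axis and whose originals are smooth, the rule predicts about $0.9n$ correct digits at a working precision of about $2.2n$ digits.

The rigorous theory is much more recent than the algorithm. Kuznetsov \cite{Kuz} proved convergence under a Dini or bounded-variation condition at $x$. He used the integral form of \eqref{eq:stehfest} and a generating function involving the Lambert function, and both devices reappear below. Kuznetsov and Miles \cite{KM} then showed that the error is $o(n^{-k})$ if $f$ is $2k+3$ times differentiable at $x$, and $O(\e^{-cn})$ for some $c>0$ if $f$ is analytic near $x$. To our knowledge, the best value of $c$ has remained unknown, and the constant $0.9$ has had neither a proof nor a precise range of validity. We settle these questions here.

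Our strategy is taken from the work of Xue and Zhang \cite{XZ} on repeated-pole approximation of the exponential. They express the error through boundary Faber coefficients and deform the coefficient integral globally through two conjugate saddles. They then obtain a two-sided order because two consecutive coefficients cannot both cancel. Two new obstacles arise for \eqref{eq:stehfest}. No Faber basis is given in advance, so a substitute has to be found. Moreover, the dominant singularities are usually not those of $f$: they are created by the algorithm itself. The kernels $S_n$ that we meet are, up to normalization, Sidi's polynomials, whose strong asymptotics are due to Lubinsky and Sidi \cite{LS}. We prove directly the estimates we need for their Cauchy transforms.

There are three main results. For $R>1$, let $\W_R$ be the interior of the cycloid loop
\begin{equation}\label{eq:loop}
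 w=1+\log R+\ii\theta-R\e^{\ii\theta},\qquad |\theta|\le\theta_R,
 \qquad\text{where }\ \frac{\theta_R}{\sin\theta_R}=R,\quad 0<\theta_R<\pi .
\end{equation}
The loop passes through $\pm2\pi\ii$ when $R=R_*:=|t_*|$, where
\begin{equation}\label{eq:tstar}
 1-t_*+\log t_*=2\pi\ii,\qquad t_*=-W_1(-1/\e)\approx3.088843-7.461489\,\ii .
\end{equation}
Here $W_j$ denotes a branch of the Lambert function \cite{Corless}. With $\sigma=\sqrt{1-\e^{-w}}$, define the symmetrization
\begin{equation}\label{eq:h}
 h(w)=\frac{1+\sigma}{2}\,f\Bigl(\frac x\ell\log\frac2{1-\sigma}\Bigr)
     +\frac{1-\sigma}{2}\,f\Bigl(\frac x\ell\log\frac2{1+\sigma}\Bigr),\qquad w>0 .
\end{equation}

First, Theorem~\ref{thm:rate} shows that for $1<R\le R_*$ the approximations converge with root factor at most $1/R$ \emph{if and only if} $h$ extends analytically to $\W_R$. For an Abel transform of $h$, the equivalence holds for all $R>1$. The loops thus play the role of Bernstein's ellipses.

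Second, suppose that $f$ is real and continues analytically to the Riemann surface of the logarithm. Theorem~\ref{thm:two-saddle} gives
\begin{equation}\label{eq:intro-law}
 f_n(x)-f(x)=\sqrt{\frac2{\pi n}}\;\Im\frac{D}{\sqrt{t_*-1}\;t_*^{\,n}}
 +O\bigl(n^{-3/2}R_*^{-n}\bigr),
\end{equation}
where
\begin{equation}\label{eq:D}
 D=f\Bigl(x+\frac{2\pi\ii x}{\ell}\Bigr)+f\bigl(x\e^{-2\pi\ii}\bigr)-2f(x).
\end{equation}
The empirical constant $0.9$ is therefore $\log_{10}R_*\approx0.9072$. Proposition~\ref{prop:precision} identifies the companion constant $2.2$ as approximately $2.2637$.

Third, Theorem~\ref{thm:sector} gives the worst-case rate for bounded analytic functions on a sector. It shows that the rule does not hold for all good transforms.

Section~\ref{sec:geometry} sets up the Abel transform and the loops, and Section~\ref{sec:coeff} contains the saddle analysis. The first two results are proved in Section~\ref{sec:rates} and illustrated in Section~\ref{sec:numerics}. Section~\ref{sec:sector} treats sectors and matrices. Decimal values are numerical evaluations of exactly defined constants, and no proof depends on them.

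\section{Abel reduction and cycloid geometry}\label{sec:geometry}

We first write $G_k$ as a Laplace transform in the index $k$ and then describe the domains that govern convergence. For functions or measures on $(0,\infty)$ we use the notation $\widehat\varphi(k)=\int_0^\infty\e^{-kw}\varphi(w)\,dw$ and $(\varphi*\psi)(w)=\int_0^w\varphi(\omega)\psi(w-\omega)\,d\omega$.

\subsection{Exact Laplace representation}

Let $g(u)=f(xu/\ell)$. By assumption there is $\varepsilon\in(0,1)$ with $\int_0^\infty\e^{-\varepsilon u}|g(u)|\,du<\infty$. Put
\[
 v(u)=4\e^{-u}(1-\e^{-u}),\qquad \sigma(w)=\sqrt{1-\e^{-w}},\qquad
 u_\pm(w)=\log\frac2{1\mp\sigma(w)} .
\]
For $w>0$, the numbers $u_\pm(w)$ are the two positive solutions of $v(u)=\e^{-w}$. With $h$ as in \eqref{eq:h}, define
\begin{equation}\label{eq:b}
 m=\frac h\sigma,\qquad K(w)=\frac{\e^{-w/2}}{\pi\sigma(w)},\qquad b=m*K .
\end{equation}

\begin{lemma}[Abel representation]\label{lem:abel}
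We have $\int_0^\infty\e^{-\varepsilon w}|b(w)|\,dw<\infty$ and
\begin{equation}\label{eq:abel}
 G_k=k\,\widehat b(k),\qquad 1*m=b*\sigma^{-1}.
\end{equation}
If $f\equiv1$, then $h\equiv b\equiv1$.
\end{lemma}

\begin{proof}
Let $c_k=\Gamma(k+\frac12)/(\sqrt\pi\,\Gamma(k))$. The binomial theorem and the duplication formula turn \eqref{eq:gaver} into $G_k=c_k\int_0^\infty v(u)^kg(u)\,du$. Since $|u_\pm'|=(1\pm\sigma)/(2\sigma)$, the substitution $v(u)=\e^{-w}$ gives $G_k=c_k\widehat m(k)$. It also gives $\int\e^{-\varepsilon w}|m|\le\int v^\varepsilon|g|<\infty$. By the beta integral, $\widehat K(k)=c_k/k$ and $\widehat{\sigma^{-1}}(k)=1/c_k$ for all $k>0$. Hence $K*\sigma^{-1}=1$, and all assertions follow from the convolution theorem.
\end{proof}

\subsection{The exterior map and its level curves}

Set
\[
 \Psi(t)=1-t+\log t,\qquad
 \Delta=\Bigl\{r\e^{\ii\theta}:|\theta|<\pi,\ r>\frac{\theta}{\sin\theta}\Bigr\},\qquad
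 \mathcal C=\partial\Delta .
\]
The curve $\mathcal C$ runs from $-\infty-\pi\ii$ through $1$ to $-\infty+\pi\ii$. All its points other than $1$ satisfy $|t|>1$ and $\Re t<1$.

\begin{lemma}[Cycloid loops]\label{lem:loops}
The function $\Psi$ maps $\Delta$ conformally onto $\C\setminus[0,\infty)$, and it maps each half of $\mathcal C$ bijectively onto $[0,\infty)$. Let $\Phi=\Psi^{-1}$. Then $|\Phi|$ extends continuously to $\C$, and $\W_R=\{w:|\Phi(w)|<R\}$ is a bounded convex domain containing $0$. It meets the positive axis in $(0,w_R)$, where $w_R=\Psi(R\e^{\ii\theta_R})$.
\end{lemma}

\begin{proof}
For $t=r\e^{\ii\theta}$ we have $\Im\Psi(t)=\theta-r\sin\theta$. Thus
\begin{equation}\label{eq:sign}
 \Im\Psi(t)\,\Im t\le0\qquad(t\in\overline\Delta),
\end{equation}
and $\Psi$ takes no value in $[0,\infty)$ on $\Delta$. On $\mathcal C$ it equals $1-\theta\cot\theta+\log(\theta/\sin\theta)$, which increases from $0$ to $\infty$ with $|\theta|$.

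Consider the arc $t=R\e^{\ii\theta}$, $0\le\theta\le\theta_R$. Along it, $\Re\Psi$ increases from a negative value to $w_R$, and $\Im\Psi$ is negative except at the two ends. The slope of the image is $(1-R\cos\theta)/(R\sin\theta)$, with derivative $(R-\cos\theta)/(R\sin^2\theta)>0$. The image is therefore the graph of a convex function, and together with its reflection it bounds the convex domain $\W_R$.

The boundary of $\Delta\cap\{|t|<R\}$ is mapped onto $\partial\W_R$ and the doubly traversed slit $[0,w_R]$. By the argument principle, this region is mapped conformally onto $\W_R\setminus[0,w_R)$. Finally, the domains $\W_R$ exhaust $\C$ as $R\to\infty$.
\end{proof}

In this notation $t_*=\Phi(2\pi\ii)$. For $w\ge0$, we write $\tau(w)$ for the point of $\mathcal C$ with $\Psi(\tau)=w$ and $\Im\tau\ge0$. Its modulus increases with $w$, and $|\tau(w_R)|=R$.

\subsection{Continuation through the Abel transform}

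Let $\Omega=\C\setminus\{\ii y:y\in\mathbb R,\ |y|\ge2\pi\}$. By convexity, $\W_R\subset\Omega$ exactly when $R\le R_*$. On $\Omega$ we have $\sigma(w)=\sqrt w\,s(w)$, with $s$ analytic, zero-free, and $s(0)=1$. We say that a function on $(0,\infty)$ \emph{extends} to a domain $V$ if it agrees almost everywhere on $V\cap(0,\infty)$ with a function analytic in $V$.

\begin{lemma}[Preservation of analyticity]\label{lem:preserve}
Let $V\subset\Omega$ be a domain that is star-shaped with respect to $0$. Then $h$ extends to $V$ if and only if $b$ does, and in that case $b(0)=h(0)$. For $R<R_*$, one has $\sup_{\W_R}|b|\le C_R\sup_{\W_R}|h|$.
\end{lemma}

\begin{proof}
If $h$ extends, then so does
\[
 b(w)=\frac1\pi\int_0^1\frac{h(yw)\,\e^{-(1-y)w/2}}{s(yw)\,s((1-y)w)}\,\frac{dy}{\sqrt{y(1-y)}} .
\]
This formula also gives the value at $0$ and the bound. Conversely, if $b$ extends, then \eqref{eq:abel} gives $(1*m)(w)=\sqrt w\,a(w)$, where
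\[
 a(w)=\int_0^1\frac{b(yw)}{s((1-y)w)}\,\frac{dy}{\sqrt{1-y}}
\]
is analytic in $V$. Differentiating, we find $h=s\cdot(a/2+wa')$ almost everywhere.
\end{proof}

To continue $h$ itself, put $w=\zeta^2$. On the star-shaped domain $\{\zeta:\zeta^2\in\Omega\}$, the function $\sigma=\zeta s(\zeta^2)$ is odd and analytic, and it omits $\pm1$. Hence
\[
 U(\zeta)=\log\frac2{1-\sigma},\qquad U(0)=\ell,
\]
is analytic there. It has no zeros, because $U=0$ would force $\sigma=-1$. We may therefore regard $U$ as a map into the Riemann surface of the logarithm, with $\arg U(0)=0$. Since $u_\pm=U(\pm\zeta)$,
\begin{equation}\label{eq:even}
 h(\zeta^2)\ \text{ is the even part of }\ (1+\sigma)\,g(U(\zeta)).
\end{equation}
In particular, let $V$ be as in Lemma~\ref{lem:preserve}. If $g$ is analytic on $U(\{\zeta:\zeta^2\in V\})$, then $h$ extends to $V$ and $h(0)=f(x)$.

\section{Extrapolation coefficients and saddle asymptotics}\label{sec:coeff}

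The increments $d_n=f_n(x)-f_{n-1}(x)$, with $f_0=0$, will take the place of Faber coefficients. In this section we estimate the functional that produces them and construct the matching polynomials.

\subsection{An exact coefficient integral}

Define
\[
 S_n(w)=\sum_{k=1}^n\frac{(-1)^{n-k}k^n}{k!\,(n-k)!}\,\e^{-kw},\qquad
 Q_n(w)=\int_0^\infty\frac{S_n(\omega)}{\omega-w}\,d\omega\quad(w\notin[0,\infty)).
\]
Comparison of residues shows that
\begin{equation}\label{eq:Shat}
 \widehat S_n(k)=\frac{k^{n-1}}{(k+1)\cdots(k+n)}=\frac{k^n\,\Gamma(k)}{\Gamma(k+n+1)},
\end{equation}
and in particular $S_n(0)=1$. Insert $G_k=k\widehat b(k)$ into \eqref{eq:stehfest} and subtract consecutive weights. This gives
\begin{equation}\label{eq:coeff}
 f_n(x)=-\int_0^\infty S_n'(w)b(w)\,dw,\qquad d_n=n\int_0^\infty S_n(w)b(w)\,dw .
\end{equation}

The function $Q_n$ has the jump $2\pi\ii S_n$ across $(0,\infty)$ and a logarithmic singularity at $0$. So for $\varphi$ analytic near $\overline{\W_R}$, Cauchy's theorem yields the boundary integral
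\begin{equation}\label{eq:boundary}
 \int_0^{w_R}S_n\varphi\,dw=\frac1{2\pi\ii}\int_{\partial\W_R}Q_n\varphi\,dw ,
\end{equation}
where the loop is traversed clockwise from $w_R-\ii0$ to $w_R+\ii0$.

\subsection{A global descent contour}

The asymptotics of $Q_n$ require a contour on which one saddle dominates. A straight ray turns out to suffice.

\begin{proposition}[Saddle asymptotics]\label{prop:saddle}
Let $t\in\overline\Delta\setminus\{1\}$ and $w=\Psi(t)$, and let $L_t$ be the ray from $0$ through $1/(t-1)$. Uniformly for $t$ in compact subsets of $\overline\Delta\setminus\{1\}$,
\begin{equation}\label{eq:Q}
 Q_n(w)=\int_{L_t}\widehat S_n(k)\e^{kw}\,dk
 =\sqrt{\frac{2\pi}{n(t-1)}}\;t^{-n}\bigl(1+O(n^{-1})\bigr).
\end{equation}
The square root is principal, and for $t\in\mathcal C$ the left side is the corresponding boundary value. Moreover,
\begin{equation}\label{eq:absolute}
 \int_{L_t}(1+|k|)\,\bigl|\widehat S_n(k)\e^{kw}\bigr|\,|dk|=O\bigl(n^{1/2}|t|^{-n}\bigr).
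\end{equation}
\end{proposition}

\begin{proof}
Put $\xi=t-1$ and $k=n\kappa$. The rays under consideration lie in a sector $|\arg k|\le\pi-\delta$. There, Stirling's formula and \eqref{eq:Shat} give
\[
 \widehat S_n(k)\e^{kw}=\frac{\e^{n\phi(\kappa)}}{n\sqrt\kappa\sqrt{\kappa+1}}
 \bigl(1+O(|k|^{-1})\bigr),\qquad
 \phi(\kappa)=\kappa w+1-(\kappa+1)\log\Bigl(1+\frac1\kappa\Bigr).
\]
Since $\phi'(\kappa)=w-\Psi(1+1/\kappa)$, the point $\kappa=1/\xi$ is a saddle, and $\phi(1/\xi)=-\log t$. On the ray $\kappa=y/\xi$, $y>0$, we have
\begin{equation}\label{eq:descent}
 \frac{d\phi}{dy}=\int_1^{1/y}\frac{\lambda\xi}{1+\lambda\xi}\,d\lambda,
 \qquad
 \Re\frac{\lambda\xi}{1+\lambda\xi}=\frac{\lambda(\Re\xi+\lambda|\xi|^2)}{|1+\lambda\xi|^2}.
\end{equation}
Now $\Re\xi+|\xi|^2=|t|^2-\Re t>0$. So the real part of the integrand is positive for $\lambda\ge1$, and $\Re\phi$ increases on $0<y<1$.

On $0<\lambda<1$, this real part changes sign at most once, from negative to positive. Hence $\Re\phi$ decreases on $y>1$ provided that
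\begin{equation}\label{eq:barrier}
 \Re\int_0^1\frac{\lambda\xi}{1+\lambda\xi}\,d\lambda=-\Re\frac w\xi>0 .
\end{equation}
If $\Re\xi\ge0$, this follows from \eqref{eq:descent}. If $\Re\xi<0$, then $\Re w=\log|t|-\Re\xi>0$. By \eqref{eq:sign}, $\Re(w\bar\xi)=\Re w\,\Re\xi+\Im w\,\Im\xi<0$, which again gives \eqref{eq:barrier}.

Thus $y=1$ is the unique maximum of $\Re\phi$ on the ray. It is nondegenerate, because $d^2\phi/dy^2=-\xi/t$ has negative real part there. At the two ends, $\Re\phi=\log y+O(1)$ as $y\to0$, and $\Re\phi$ decreases linearly as $y\to\infty$ by \eqref{eq:barrier}. All these properties are uniform on compact sets of $t$. Laplace's method now gives \eqref{eq:absolute} and the second equality in \eqref{eq:Q}. The branch of the root is fixed by continuity from real $t>1$.

For real $t>1$ we have $w<0$, and the first equality in \eqref{eq:Q} is Fubini's theorem. By \eqref{eq:barrier}, the ray integral is unchanged under small rotations of the ray. It is therefore analytic in $\Delta$ and continuous on $\overline\Delta\setminus\{1\}$, and the equality persists.
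\end{proof}

\begin{lemma}[Remote-tail bound]\label{lem:tail}
For $R>1$ there is $C=C(R,\varepsilon)$ such that
\[
 |S_n(w)|+|S_n'(w)|\le Cn^{1/2}R^{-n}\e^{-\varepsilon w},\qquad w\ge w_R .
\]
\end{lemma}

\begin{proof}
For $j=0,1$, the derivative $S_n^{(j)}(w)$ is the sum of the residues of $k^j\widehat S_n(k)\e^{kw}$ at $k=-1,\dots,-n$. Open a contour around these poles into the two rays $L_t$ with $t=R\e^{\pm\ii\theta_R}$. They lie in the left half-plane, since $\Re t<1$. Replace their parts in $\Re k>-\varepsilon$ by a vertical segment on $\Re k=-\varepsilon$. On that segment, $|\widehat S_n(k)|\le C^n/n!$. On the whole contour, $|\e^{kw}|\le|\e^{kw_R}|\,\e^{-\varepsilon(w-w_R)}$. Now apply \eqref{eq:absolute}.
\end{proof}

\subsection{Polynomials of Faber type}

The inverse theorem requires polynomials that grow like $\Phi^n$. We obtain them by convolution from the boundary values of $\Phi^n$. Define
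\[
 \mu(w)=\frac1\pi\frac{d}{dw}\arg\tau(w),\qquad
 \psi_n(w)=\frac{\Im\tau(w)^n}{\pi n}\quad(n\ge1).
\]
Let $\nu$ be the image of Lebesgue measure on $(0,\infty)$ under $y\mapsto y-1-\log y$. It is absolutely continuous, and $\nu([0,w])\le C(1+w)$.

\begin{lemma}[Faber-type polynomials]\label{lem:faber}
We have $\widehat\mu(k)=k^k\e^{-k}/\Gamma(k+1)$ and $\nu*\mu=1$. The function $P_n=\nu*\psi_n$ is a polynomial of degree $n$, and
\begin{equation}\label{eq:faber-bound}
 |P_n(w)|\le C|\Phi(w)|^{n+1},\qquad w\in\C,
\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The curve $\mathcal C$ is a Hankel contour, and $\e^{-k\Psi(t)}=t^{-k}\e^{k(t-1)}$. Hankel's formula for $1/\Gamma$ gives, for $k>0$ and $n\ge0$,
\[
 \frac1\pi\int_0^\infty\e^{-kw}\,\Im\bigl(\tau^{n-1}\tau'\bigr)\,dw
 =\frac1{2\pi\ii}\int_{\mathcal C}\e^{-k\Psi(t)}t^{n-1}\,dt
 =\frac{\e^{-k}k^{k-n}}{\Gamma(k-n+1)} .
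\]
The left side is $\widehat\mu(k)$ for $n=0$ and $k\widehat\psi_n(k)$ for $n\ge1$. Euler's integral gives $\widehat\nu(k)=\e^kk^{-k-1}\Gamma(k+1)$. Hence
\[
 \widehat\nu(k)\widehat\mu(k)=\frac1k,\qquad
 \widehat P_n(k)=\frac1{k^2}\prod_{j=1}^{n-1}\Bigl(1-\frac jk\Bigr).
\]
Thus $\nu*\mu=1$, and $P_n$ is a polynomial of degree $n$.

For $w\ge0$, the monotonicity of $|\tau|$ gives $|P_n(w)|\le C(1+w)|\tau(w)|^n\le C'|\tau(w)|^{n+1}$. The function $t^{-n-1}P_n(\Psi(t))$ is analytic in $\Delta$, bounded by $C'$ on $\mathcal C$, and tends to zero at infinity. The maximum principle proves \eqref{eq:faber-bound}.
\end{proof}

\section{From coefficients to convergence rates}\label{sec:rates}

The boundary integral bounds the error from above, and the polynomials $P_n$ recover $b$ from the increments. Together they determine the rate. We then locate the singularities that limit it for smooth functions.

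\subsection{Direct and inverse theorems}

\begin{proposition}[Direct estimate]\label{prop:direct}
Suppose that $b$ extends to $\W_{R'}$, and let $1<R<R''<R'$. Then
\[
 |f_n(x)-b(0)|\le Cn^{1/2}R^{-n}\Bigl(\sup_{\W_{R''}}|b|+\int_0^\infty\e^{-\varepsilon w}|b(w)|\,dw\Bigr),
\]
where $C$ depends only on $R$, $R''$, and $\varepsilon$.
\end{proposition}

\begin{proof}
Integrate by parts in \eqref{eq:coeff} and use $S_n(0)=1$:
\[
 f_n(x)-b(0)=\int_0^{w_R}S_nb'\,dw-S_n(w_R)b(w_R)-\int_{w_R}^\infty S_n'b\,dw .
\]
The first term is controlled by \eqref{eq:boundary}, \eqref{eq:Q}, and Cauchy's estimate for $b'$. The other two are controlled by Lemma~\ref{lem:tail}.
\end{proof}

\begin{proposition}[Reconstruction from the increments]\label{prop:inverse}
Let $R>1$. If $\limsup|d_n|^{1/n}\le1/R$, then $b$ extends to $\W_R$, and $b=\sum_{n\ge1}d_nP_n'$ there.
\end{proposition}

\begin{proof}
The function $\mathcal D(t)=\sum_{n\ge1}d_nt^n/n$ is analytic for $|t|<R$. For small $|t|$, \eqref{eq:coeff} and absolute convergence give
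\[
 \mathcal D(t)=\sum_{k\ge1}\frac{(kt)^k\e^{-kt}}{k!}\,\widehat b(k)=\mathcal G(t\e^{1-t}),
\]
where, by Lemma~\ref{lem:faber},
\[
 \mathcal G(z)=\sum_{k\ge1}\widehat\mu(k)\widehat b(k)z^k
 =\int_0^\infty\frac{z}{\e^w-z}\,(\mu*b)(w)\,dw .
\]
The integral continues $\mathcal G$ analytically to $\C\setminus[1,\infty)$. By the Sokhotski--Plemelj formula for integrable densities,
\[
 \mathcal G(\e^w+\ii0)-\mathcal G(\e^w-\ii0)=2\pi\ii\,(\mu*b)(w)\quad\text{for almost every }w>0 .
\]

The map $z\mapsto-W_0(-z/\e)$ inverts $t\mapsto t\e^{1-t}$. It sends $\C\setminus[1,\infty)$ conformally onto $\C\setminus\overline\Delta$, with boundary values $\tau(w)$ and $\overline{\tau(w)}$ at $\e^w\pm\ii0$; see \cite{Corless}. The set $\{|t|<R\}\setminus\overline\Delta$ is star-shaped, so $\mathcal D(t)=\mathcal G(t\e^{1-t})$ holds throughout it. Passing to the boundary, we obtain
\[
 (\mu*b)(w)=\frac{\mathcal D(\tau(w))-\mathcal D(\overline{\tau(w)})}{2\pi\ii}
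 =\sum_{n\ge1}d_n\psi_n(w)\quad\text{for almost every }w\in(0,w_R).
\]
The series converges uniformly on compact subsets of $[0,w_R)$. Convolution with $\nu$ therefore gives $\int_0^wb=\sum d_nP_n(w)$ on $(0,w_R)$. By \eqref{eq:faber-bound}, the last series converges locally uniformly in $\W_R$, and we may differentiate it.
\end{proof}

\begin{theorem}[Exact geometric rate]\label{thm:rate}
For $R>1$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] there is $L\in\C$ with $\limsup_{n\to\infty}|f_n(x)-L|^{1/n}\le1/R$;
\item[(ii)] $b$ extends to $\W_R$.
\end{enumerate}
If $R\le R_*$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $h$ extends to $\W_R$.
\end{enumerate}
When they hold, $L=b(0)=h(0)$. This value is $f(x)$ if $f$ is continuous at $x$.
\end{theorem}

\begin{proof}
Statement (i) implies $\limsup|d_n|^{1/n}\le1/R$, and hence (ii) by Proposition~\ref{prop:inverse}. Proposition~\ref{prop:direct}, applied with every smaller radius, shows that (ii) implies (i) with $L=b(0)$. Lemma~\ref{lem:preserve} gives the equivalence with (iii) and, applied near $0$, the identity $b(0)=h(0)$. The last assertion follows by letting $w\to0$ in \eqref{eq:h}.
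\end{proof}

In particular, the algorithm converges geometrically at $x$ exactly when $h$ extends to a neighborhood of $0$. By \eqref{eq:even}, this contains the geometric convergence theorem of \cite{KM}.

\subsection{The singularities created by the algorithm}

In this subsection, $f$ is real on $(0,\infty)$ and continues analytically to the Riemann surface of the logarithm. No growth condition is imposed off the positive axis. Examples are entire functions, $y^\alpha$ with $\alpha>-1$, $\log y$, $\e^y\operatorname{erfc}\sqrt y$, and $\operatorname{erfc}(y^{-1/2})$, subject to the standing assumption on $F$.

By \eqref{eq:even} and Lemma~\ref{lem:preserve}, $b$ extends to $\Omega$. What remains is its behavior on the cuts. A subscript $\pm$ on $b$, $m$, or $K$ denotes the boundary value from $\pm\Re w>0$.

\begin{lemma}[Jump at $2\pi\ii$]\label{lem:jump}
As $\eta\to0$ with $2\pi\ii+\eta\in\Omega$, we have $b(2\pi\ii+\eta)=O(\log(1/|\eta|))$. For small $\eta$ on the positive imaginary axis,
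\[
 (b_+-b_-)(2\pi\ii+\eta)=D+O(|\eta|),
\]
with $D$ as in \eqref{eq:D}.
\end{lemma}

\begin{proof}
We first follow $u_\pm$ to $2\pi\ii$ through the half-plane $\Re w>0$, where $\sigma$ is the principal root. There
\[
 u_+=\ell+w+\log(1+\sigma),\qquad u_-=\e^{-w}\chi(\e^{-w}),\qquad
 \chi(z)=\frac1z\log\frac2{1+\sqrt{1-z}} .
\]
We have $\Re u_+>0$. The function $\chi$ is analytic in the unit disk, continuous and zero-free on its closure, and positive on $[0,1]$. Therefore $u_+\to\ell+2\pi\ii$ on the principal sheet, and $\log u_-\to\log\ell-2\pi\ii$.

Near $2\pi\ii$, both $\log u_+$ and $\log u_-$ are analytic functions of $\sigma$. Hence $h=H(\sigma)$ in a slit neighborhood of $2\pi\ii$, where $H$ is analytic at $0$ and
\[
 2H(0)=D+2f(x).
\]
In this neighborhood, $\sigma(2\pi\ii+\eta)=\sqrt\eta\,(1+O(\eta))$ with $-3\pi/2<\arg\eta<\pi/2$. In particular, $\sigma$ changes sign across the cut.

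Now $b(w)=\int_0^wm(\omega)K(w-\omega)\,d\omega$, taken along the straight segment. Near the segment, $m$ and $K$ have at most inverse square-root singularities, located at $0$ and $2\pi\ii$. This gives the logarithmic bound and shows that the boundary values may be taken under the integral sign. For $\arg\eta=\pi/2$, up to errors $O(|\eta|^{1/2})$,
\begin{align*}
 m(\eta)&=\frac{f(x)}{\sqrt\eta},&
 (m_+-m_-)(2\pi\ii+\eta)&=\frac{H(\sigma)+H(-\sigma)}{\sigma}=\frac{2H(0)}{\sqrt\eta},\\
 K(\eta)&=\frac1{\pi\sqrt\eta},&
 (K_+-K_-)(2\pi\ii+\eta)&=-\frac2{\pi\sqrt\eta}.
\end{align*}
The minus sign in the last formula comes from the factor $\e^{-w/2}$ in $K$. Only the two ends of the segment contribute to the jump of $b$, which equals
\[
 \int_0^\eta(m_+-m_-)(2\pi\ii+\omega)\,K(\eta-\omega)\,d\omega
 +\int_0^\eta m(\omega)\,(K_+-K_-)(2\pi\ii+\eta-\omega)\,d\omega .
\]
Since $\int_0^\eta\omega^{-1/2}(\eta-\omega)^{-1/2}\,d\omega=\pi$, this is $2H(0)-2f(x)+O(|\eta|)$.
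\end{proof}

\begin{theorem}[Two-saddle error law]\label{thm:two-saddle}
Let $f$ be real on $(0,\infty)$ and continue analytically to the Riemann surface of the logarithm. Then the expansion \eqref{eq:intro-law} holds. If $D\ne0$, there are $0<c\le C<\infty$ such that, for all large $n$,
\begin{equation}\label{eq:two-sided}
 c\,n^{-1/2}R_*^{-n}\le\max_{j\in\{n,n+1\}}|f_j(x)-f(x)|\le C\,n^{-1/2}R_*^{-n}.
\end{equation}
\end{theorem}

\begin{proof}
Take $R$ slightly larger than $R_*$, and let $\partial\W_R$ meet the upper cut at $2\pi\ii+\ii\delta$. In \eqref{eq:boundary} with $\varphi=b$, indent the loop along both sides of the two cuts. Lemma~\ref{lem:jump} allows the indentations to be collapsed onto the cuts. The loop itself and the range $w>w_R$ are estimated by \eqref{eq:Q} and Lemma~\ref{lem:tail}. The two cuts give conjugate contributions, so \eqref{eq:coeff} becomes
\[
 d_n=\frac n\pi\,\Im\int_0^{\ii\delta}Q_n(2\pi\ii+\eta)\bigl(D+O(|\eta|)\bigr)\,d\eta
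 +O\bigl(n^{3/2}R^{-n}\bigr).
\]
We have $(\log\Phi)'=1/(1-\Phi)$. By \eqref{eq:sign}, $\frac{d}{dy}\log|\Phi(\ii y)|=-\Im\Phi/|1-\Phi|^2>0$ for $y>0$. The integral is therefore dominated by its endpoint $\eta=0$, and \eqref{eq:Q} gives
\[
 d_n=\sqrt{\frac2{\pi n}}\;\Im\frac{(1-t_*)D}{\sqrt{t_*-1}\;t_*^{\,n}}
 +O\bigl(n^{-3/2}R_*^{-n}\bigr).
\]
By Theorem~\ref{thm:rate}, $f_n(x)-f(x)=-\sum_{j>n}d_j$. Since
\[
 -\sum_{j>n}j^{-1/2}(1-t_*)t_*^{-j}=n^{-1/2}t_*^{-n}\bigl(1+O(n^{-1})\bigr),
\]
we obtain \eqref{eq:intro-law}.

For the lower bound we use the noncancellation argument of \cite{XZ}. The phases of the leading terms at $n$ and $n+1$ differ by $\alpha=-\arg t_*\in(0,\pi)$. For every real $\varphi$,
\[
 \sin^2\varphi+\sin^2(\varphi+\alpha)\ge1-|\cos\alpha|>0 .
\]
One of the two leading terms therefore has the full order $n^{-1/2}R_*^{-n}$ and absorbs the remainder.
\end{proof}

\begin{remark}[Saturation]
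If $f$ is entire, then $D=f(\lambda x)-f(x)$ with $\lambda=1+2\pi\ii/\ell$. Since $|\lambda|>1$, this vanishes identically in $x$ only for constant $f$. So for every nonconstant real entire function, the root factor is exactly $1/R_*$ at all but isolated admissible points $x$. For $f(y)=\e^{-y}$, the zeros of $D$ are the multiples of $\log2$. For $f(y)=\sin y$, the amplitude $|D|$ grows like $\frac12\e^{2\pi x/\ell}$, which reflects the familiar difficulty of the algorithm with oscillation.
\end{remark}

\subsection{Working precision}

The sensitivity of \eqref{eq:stehfest} to errors in the samples is measured by the sum of the absolute weights.

\begin{proposition}[Amplification factor]\label{prop:precision}
As $n\to\infty$,
\[
 \Bigl(\sum_{j=1}^{2n}|a_{n,j}|\Bigr)^{1/n}\longrightarrow
 \Lambda:=\frac1{W_0(1/(8\e))}\approx22.725 .
\]
\end{proposition}

\begin{proof}
Every contribution to $a_{n,j}$ has the sign $(-1)^{n+j}$. The sum therefore equals $\sum_{k=1}^nk^nc_k8^k/(k!\,(n-k)!)$, with $c_k$ as in the proof of Lemma~\ref{lem:abel}. By Stirling's formula, the $k$th term is $\exp(n\varphi(k/n)+O(\log n))$, where
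\[
 \varphi(\kappa)=1+\log\kappa+\kappa\log8-\kappa\log\kappa-(1-\kappa)\log(1-\kappa).
\]
This function is concave. With $z=(1-\kappa)/\kappa$, its critical point satisfies $1+z+\log(8z)=0$, and the critical value is $-\log z$.
\end{proof}

To keep the worst-case effect of sample errors at the level \eqref{eq:two-sided}, the samples must thus be accurate to $(\log_{10}(\Lambda R_*)+o(1))n\approx2.2637n$ digits. The ratio of digits gained to digits carried tends to approximately $0.401$.

\section{Numerical diagnostics}\label{sec:numerics}

For $f(y)=y$ and $x=1$, the functionals are $G_k=\ell^{-1}\sum_{j=k}^{2k}1/j$, and $D=2\pi\ii/\ell$. Table~\ref{tab:errors} compares the errors with the leading term of \eqref{eq:intro-law}. At $n=6$ the oscillatory factor is close to zero, so the remainder is relatively large. The constant in the remainder depends on $f$, and the agreement at such small $n$ is not always this close.

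\begin{table}[ht]
\centering
\caption{Errors and leading terms for $f(y)=y$ at $x=1$.}\label{tab:errors}
\begin{tabular}{c r r}
\hline
$n$ & $f_n(1)-f(1)$ & leading term\\
\hline
$5$ & $3.48\times10^{-5}$ & $3.27\times10^{-5}$\\
$6$ & $9.62\times10^{-7}$ & $5.16\times10^{-7}$\\
$7$ & $-3.61\times10^{-7}$ & $-3.79\times10^{-7}$\\
$8$ & $-4.34\times10^{-8}$ & $-4.04\times10^{-8}$\\
\hline
\end{tabular}
\end{table}

The function $f(y)=1/(1+y)$ behaves differently, although it is smooth and its transform is singular only on the negative axis. At $x=1$, $g$ has a pole at $-\ell$, and $v(-\ell)=-8$. By \eqref{eq:even}, the poles of $h$ with smallest $|\Phi|$ are $-\log8\pm\pi\ii$. There $|\Phi|\approx6.205$, so Theorem~\ref{thm:rate} gives about $0.793$ digits per step.

\section{Sectorial and matrix consequences}\label{sec:sector}

We now pass from individual functions to classes. For $0<\vartheta\le\pi$, let $E_n(\vartheta)$ be the supremum of $|f_n(x)-f(x)|$ over all $f$ that are analytic and bounded by $1$ in $|\arg y|<\vartheta$. It does not depend on $x$. Define
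\[
 R(\vartheta)=\sup\bigl\{R\in(1,R_*]:\ |\arg U(\zeta)|<\vartheta\ \text{ whenever }\zeta^2\in\W_R\bigr\}.
\]
Since $\W_R$ shrinks to $\{0\}$ as $R\downarrow1$, we have $R(\vartheta)>1$.

The value $R(\pi)$ is explicit. If $U<0$, then $\e^{-w}=v(U)<0$. Conversely, $u_-<0$ on the lines $\Im w=\pm\pi$. So $R(\pi)$ is the radius at which the loop \eqref{eq:loop} first touches these lines, that is, the solution of
\[
 \sqrt{R^2-1}-\arccos(1/R)=\pi .
\]
In particular, $R(\vartheta)\le R(\pi)<R_*$, and $R(\pi)\approx4.6033$.

In the strip $|\Im w|<\pi$, the values $u_\pm$ are the solutions of $v(u)=\e^{-w}$ with $|\Im u|<\pi$. For $\vartheta<\pi$ this gives
\[
 R(\vartheta)=\min_{0<r<\pi/\sin\vartheta}\bigl|\Phi\bigl(-\log v(r\e^{\ii\vartheta})\bigr)\bigr|,
\]
with the principal logarithm. Numerical minimization gives $R(\pi/2)\approx2.789$, attained near $r=0.153$.

Applied to $f(y)=\e^{-zy}$ at $x=1$, the algorithm returns the rational function
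\[
 \rho_n(z)=\sum_{j=1}^{2n}\frac{\ell\,a_{n,j}}{z+j\ell}.
\]
For $0\le\beta<\pi$, let $\Sigma_\beta=\{r\e^{\ii\theta}:r\ge0,\ |\theta|\le\beta/2\}$ and $\mathcal E_n(\beta)=\sup_{z\in\Sigma_\beta}|\e^{-z}-\rho_n(z)|$.

\begin{theorem}[Sector-uniform rates]\label{thm:sector}
For $0<\vartheta\le\pi$ and $0\le\beta<\pi$,
\[
 \limsup_{n\to\infty}E_n(\vartheta)^{1/n}=\frac1{R(\vartheta)},\qquad
 \limsup_{n\to\infty}\mathcal E_n(\beta)^{1/n}=\frac1{R((\pi-\beta)/2)} .
\]
\end{theorem}

\begin{proof}
Let $|f|\le1$ in $|\arg y|<\vartheta$. By \eqref{eq:even} and Lemma~\ref{lem:preserve}, $b$ is analytic in $\W_{R(\vartheta)}$ and bounded there independently of $f$. On the positive axis, $|h|\le1$, and hence $|b|\le1$ by Lemma~\ref{lem:abel}. Proposition~\ref{prop:direct} gives the upper bound for $E_n(\vartheta)$. If $\vartheta=(\pi-\beta)/2$, the functions $\e^{-zy}$ with $z\in\Sigma_\beta$ belong to the class. So $\mathcal E_n(\beta)\le E_n(\vartheta)$.

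For the lower bounds, fix $R\in(R(\vartheta),R_*)$. On the domain $\{\zeta:\zeta^2\in\W_R\}$, the function $\arg U$ is harmonic, odd under conjugation, and reaches the value $\vartheta$. We can therefore choose $\zeta_0$ in this domain so that $a=U(\zeta_0)$ has argument slightly larger than $\vartheta$. Let
\[
 g(u)=\frac1{u^\gamma-a^\gamma},\qquad
 \gamma=1\ \text{ if }\vartheta\le\frac\pi2,\qquad\gamma=\frac12\ \text{ otherwise}.
\]
This function is bounded and analytic in $|\arg u|<\vartheta$, and $g(U(\zeta))$ has a pole at $\zeta_0$. It is regular at $-\zeta_0$, since $U(-\zeta_0)=U(\zeta_0)$ would force $\sigma=0$ and hence $\zeta_0=0$. As $1+\sigma\ne0$, \eqref{eq:even} shows that $h$ has a pole in $\W_R$. By Theorem~\ref{thm:rate}, the corresponding $f$ satisfies
\begin{equation}\label{eq:slow}
 \limsup_{n\to\infty}|f_n(x)-f(x)|^{1/n}>1/R .
\end{equation}
Letting $R\downarrow R(\vartheta)$ proves the first formula.

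If $\vartheta=(\pi-\beta)/2$, then $\gamma=1$, and for $u>0$,
\[
 g(u)=\int_0^{\infty\e^{\ii\beta/2}}\e^{za}\,\e^{-zu}\,dz .
\]
The factor $\e^{za}$ decays exponentially on this ray, because $\pi/2<\beta/2+\arg a<3\pi/2$. By Fubini's theorem, the error in \eqref{eq:slow} is at most a constant times $\mathcal E_n(\beta)$. This proves the second formula.
\end{proof}

A completely monotone $f$ with $f(0+)=1$ is an average of the functions $\e^{-zy}$, $z\ge0$. The worst-case error in this class is therefore exactly $\mathcal E_n(0)$. Its rate is $\log_{10}R(\pi/2)\approx0.4455$ digits per step, about half of the empirical value.

The same rates govern linear evolution equations. Applied to $F(p)=(pI+A)^{-1}$, the algorithm approximates $\e^{-xA}$ by $\rho_n(xA)$.

\begin{corollary}[Dimension-independent rate]\label{cor:matrix}
Let $\mathcal M_n(\beta)$ be the supremum of $\|\e^{-xA}-\rho_n(xA)\|_2$ over all square matrices $A$ whose numerical range lies in $\Sigma_\beta$. Then
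\[
 \mathcal E_n(\beta)\le\mathcal M_n(\beta)\le(1+\sqrt2)\,\mathcal E_n(\beta),\qquad
 \limsup_{n\to\infty}\mathcal M_n(\beta)^{1/n}=\frac1{R((\pi-\beta)/2)} .
\]
\end{corollary}

\begin{proof}
Matrices of size one give the lower bound. The upper bound is the Crouzeix--Palencia inequality \cite{CP}: if $\varphi$ is analytic near the numerical range of $A$, then $\|\varphi(A)\|_2$ is at most $1+\sqrt2$ times the maximum of $|\varphi|$ on that set. Now apply Theorem~\ref{thm:sector}.
\end{proof}

For a fixed positive semidefinite matrix, $\e^{-yA}$ is entire in $y$, so the root factor is at most $1/R_*$. Corollary~\ref{cor:matrix} shows that this faster rate cannot hold uniformly in the spectral radius. The distinction matters for fine discretizations of diffusion problems.

\section{Concluding remarks}

The geometric rate of the Gaver--Stehfest algorithm is determined by the largest cycloid loop into which an explicit transform of $f$ extends. When $f$ has no singularities on the Riemann surface of the logarithm, the obstruction comes from the points $\pm2\pi\ii$, and the two corresponding saddles produce the rate $8.0756^{-n}$ seen in experiments. Singularities of $f$, or stiffness in an evolution equation, can lower this rate by an amount that Theorems~\ref{thm:rate} and~\ref{thm:sector} determine exactly.

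We have not found the algebraic prefactor in the sector-uniform law, nor the sharp rate for functions of finite smoothness. The latter would require an expansion of $Q_n$ that is uniform near $t=1$. Nonlinear accelerations of the Gaver functionals, such as Wynn's rho algorithm, also lie outside the present analysis.

\begin{thebibliography}{99}

\bibitem{AV} J.~Abate and P.~P.~Valk\'o, \emph{Multi-precision Laplace transform inversion}, Internat. J. Numer. Methods Engrg. \textbf{60} (2004), 979--993.

\bibitem{AW} J.~Abate and W.~Whitt, \emph{A unified framework for numerically inverting Laplace transforms}, INFORMS J. Comput. \textbf{18} (2006), 408--421.

\bibitem{Corless} R.~M.~Corless, G.~H.~Gonnet, D.~E.~G.~Hare, D.~J.~Jeffrey, and D.~E.~Knuth, \emph{On the Lambert $W$ function}, Adv. Comput. Math. \textbf{5} (1996), 329--359.

\bibitem{CP} M.~Crouzeix and C.~Palencia, \emph{The numerical range is a $(1+\sqrt2)$-spectral set}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 649--655.

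\bibitem{Gaver} D.~P.~Gaver, \emph{Observing stochastic processes, and approximate transform inversion}, Oper. Res. \textbf{14} (1966), 444--459.

\bibitem{Kuz} A.~Kuznetsov, \emph{On the convergence of the Gaver--Stehfest algorithm}, SIAM J. Numer. Anal. \textbf{51} (2013), 2984--2998.

\bibitem{KM} A.~Kuznetsov and J.~Miles, \emph{On the rate of convergence of the Gaver--Stehfest algorithm}, IMA J. Numer. Anal. \textbf{42} (2022), 1645--1664.

\bibitem{LS} D.~S.~Lubinsky and A.~Sidi, \emph{Strong asymptotics for polynomials biorthogonal to powers of $\log x$}, Analysis \textbf{14} (1994), 341--379.

\bibitem{Stehfest} H.~Stehfest, \emph{Algorithm 368: Numerical inversion of Laplace transforms}, Comm. ACM \textbf{13} (1970), 47--49.

\bibitem{XZ} F.~Xue and T.~Zhang, \emph{Convergence of repeated-pole rational approximation of the exponential on infinite sectors}, arXiv:2610.09251 (2026).

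\end{thebibliography}

\end{document}
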